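\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\A{{\cal A}}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\Vir{{\mathrm{Vir}}}
\def\Im{\operatorname{Im}}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\Om{\Omega}
\def\Th{\Theta}
\def\lan{\langle}
\def\ran{\rangle}

\title{{\bf Diffeomorphism covariant nets\\ which are not 4-regular}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local conformal net is $n$-regular if the algebras of the arcs left
after removing $n$ points from the circle act irreducibly.  We show
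that every Virasoro net is 3-regular, and that no Virasoro net with
central charge $c>2$ is 4-regular.  Thus diffeomorphism covariance
does not imply 4-regularity.  The obstruction is a symmetric operator
attached to the four points.  We obtain it by embedding the Virasoro
net diagonally in a tensor product and compressing a product of two
sharply cut off currents.  The product diverges, but a Coulomb gas
estimate shows that its compression converges on the vacuum.
We do not decide 4-regularity for $1<c\le2$.
\end{abstract}

\section{Introduction}

In the operator algebraic approach to chiral conformal field theory,
one assigns a von Neumann algebra $\A(I)$ to each interval $I$ of the
circle.  A basic question is how much is lost when finitely many
points are deleted.  The net is {\sl strongly additive} if deleting a
point from an interval does not change its algebra.  This is one of
the conditions in the definition of complete rationality \cite{KLM}.
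A weaker requirement, {\sl $n$-regularity}, is that the $n$ arcs
obtained by deleting $n$ points from the whole circle still generate
all bounded operators on the vacuum Hilbert space.  Every M\"obius
covariant net is 2-regular, by Haag duality and factoriality, and a
strongly additive net is $n$-regular for all $n$.

Guido, Longo and Wiesbrock \cite{GLW} studied these conditions for the
nets generated by the derivatives of the $U(1)$ current, following
Yngvason \cite{Y}.  The first derivative gives a net which is
3-regular and not 4-regular, and the higher derivatives give nets
which are not 3-regular.  These examples have no stress-energy tensor
\cite{Ko}, so they say nothing about diffeomorphism covariant nets.
For the latter, 4-regularity came up in the work of Carpi and Weiner
\cite{CW}.  They proved that the diffeomorphism symmetry of a
4-regular net is determined by the local algebras and the vacuum, and
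they treated the Virasoro nets by a separate argument.  The uniqueness
theorem is now known without this hypothesis (see \cite{CKLW}).  To our
knowledge, however, it has remained open whether a diffeomorphism
covariant net can fail to be 4-regular.

The natural test case is the Virasoro net $\Vir_c$.  It is strongly
additive for $c<1$ by \cite{KL} and for $c=1$ by \cite{X}.  Buchholz
and Schulz-Mirbach \cite{BS} showed that it is not strongly additive
for $c>1$.  This does not decide regularity, since a proper inclusion
of factors may well have a trivial relative commutant.  We show in
Theorem \ref{three} that $\Vir_c$ is always 3-regular, and in Theorem
\ref{four} that it is not 4-regular for $c>2$.  This answers the
general question and determines for which $n$ these nets are
$n$-regular.  Our method does not reach the range $1<c\le 2$, where
4-regularity remains open.

We explain the idea.  Take two disjoint intervals $I$, $I'$ and a
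$U(1)$ current $j$.  The charges $\int_I j$ and $\int_{I'}j$ formally
commute with all diffeomorphisms supported away from the four end
points.  They do not exist as operators, because a characteristic
function has infinite $H^{1/2}$-norm.  We embed $\Vir_c$ diagonally in
the tensor product of the $U(1)$ current net and $\Vir_{c-1}$, apply
the product of the two regularized charges to the vacuum, and project
the result onto the vacuum Hilbert space of $\Vir_c$.  The main point
is that this projection removes the divergence.  To prove it, we write
the projected vector in a second way, as a projection from the Fock
space of two currents with a background charge.  There the relevant
norms are explicit and have a smaller singularity.

The realization of $\Vir_c$ on the line with a background charge is
the one used in \cite{BS}, and with two currents in \cite{CTW}.
Integrating a vertex operator of weight one is the screening procedure
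of Dotsenko and Fateev \cite{DF}.  Our estimate is a bound for a
Virasoro vacuum block near its crossed channel singularity.  The exact
form of this singularity has been derived in the physics literature
from the fusion kernel \cite{CGMP,Ku}.  We do not use those results.
We refer to \cite{KL,CKLW} for the general theory of conformal nets.

\section{Virasoro nets and 3-regularity}

Inner products are linear in the second variable.  Let $V_c$ be the
unitary vacuum module of the Virasoro algebra with central charge $c$.
We write $\Om$ for its vacuum vector and $H_c$ for its completion.  For
a smooth function $f(z)=\sum_n \hat f_n z^n$ on $S^1$ we set
$T(f)=\sum_n \hat f_n L_n$.  If $f$ is real, then $T(f)$ is essentially
self-adjoint on $V_c$, and we use the same symbol for its closure.  The
algebra $\Vir_c(I)$ is generated by the unitaries $e^{iT(f)}$ with $f$
real and supported in $I$.  This is a diffeomorphism covariant local
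net \cite{GW,BS,C}.  In particular, $\Om$ is cyclic for each
$\Vir_c(I)$, and Haag duality and the Bisognano-Wichmann property hold.

\begin{definition}
Let $\A$ be a local conformal net on a Hilbert space $H$.  For a finite
set $F\subset S^1$ with at least two points, let $\M(F)$ be the von
Neumann algebra generated by the algebras of the connected components
of $S^1\setminus F$.  The net is {\sl $n$-regular} if $\M(F)=B(H)$
whenever $F$ has $n$ points.
\end{definition}

The algebra $\M(F)$ decreases when $F$ grows, so $(n+1)$-regularity
implies $n$-regularity.  For a diffeomorphism covariant net, the
unitary equivalence class of $\M(F)$ depends only on the number of
points.  In the rest of the paper, $\M(F)$ refers to $\Vir_c$.

\begin{lemma}\label{weak}
Let $X\in\M(F)'$ and let $f$ be a smooth function vanishing on $F$.
Then
\begin{equation}\label{wc}
\lan T(\bar f)w,Xv\ran=\lan w,XT(f)v\ran,\qquad v,w\in V_c.
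\end{equation}
\end{lemma}

\begin{proof}
If $f$ is real and supported in one component of $S^1\setminus F$, then
$X$ commutes with the self-adjoint operator $T(f)$, which gives
(\ref{wc}).  By linearity, (\ref{wc}) holds whenever $f$ vanishes in a
neighborhood of $F$.

If $L_0v=dv$, the vectors $L_nv$ are mutually orthogonal, and for
$n>0$ we have
$$\|L_{-n}v\|^2=\|L_nv\|^2+\Bigl(2nd+\frac c{12}(n^3-n)\Bigr)\|v\|^2.$$
Since $L_nv=0$ for $n>d$, we obtain
$\|T(f)v\|^2\le C_v\sum_n(1+|n|)^3|\hat f_n|^2$.  Hence both sides of
(\ref{wc}) are continuous in $f$ for the $H^{3/2}$-norm.  Their
difference is a distribution in $H^{-3/2}$ supported in $F$.
Multiplying it by cutoff functions, we may consider one point of $F$ at
a time.  A distribution of order $k$ supported at a point has Fourier
coefficients of size $|n|^k$, so it belongs to $H^{-3/2}$ only if
$k=0$.  The difference is therefore a linear combination of Dirac
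measures on $F$, and it vanishes on $f$.
\end{proof}

\begin{theorem}\label{three}
Every Virasoro net is $3$-regular.
\end{theorem}

\begin{proof}
Let $F$ consist of the three roots of $z^3+a_1z^2+a_2z+a_3$, and let
$X\in\M(F)'$.  Subtracting a scalar, we assume $\lan\Om,X\Om\ran=0$.
For $n\ge2$ the function
$$f_n(z)=z^n+a_1z^{n-1}+a_2z^{n-2}+a_3z^{n-3}$$
vanishes on $F$.  We have $T(f_n)\Om=0$, because $L_m\Om=0$ for
$m\ge-1$.  By Lemma \ref{weak}, the vector $X\Om$ is orthogonal to
$$L_{-n}w+\bar a_1L_{-n+1}w+\bar a_2L_{-n+2}w+\bar a_3L_{-n+3}w$$
for all $w\in V_c$ and $n\ge2$.  The subspace of energy $d>0$ is
spanned by the vectors $L_{-n}w$ with $n\ge2$ and $w$ of energy $d-n$,
and the last three terms then have energy less than $d$.  By induction
on $d$, the vector $X\Om$ is orthogonal to $V_c$, so it is zero.  Since
$\Om$ is cyclic for $\M(F)$, we have $X=0$.
\end{proof}

\section{Ward identities and a Coulomb gas estimate}

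From now on we assume $c>2$ and write
$$c=2+12\la^2,\qquad \la>0.$$
The Cayley transform $z(x)=(1+ix)/(1-ix)$ identifies the real line
with the circle minus a point, and the upper half plane $\HH$ with the
unit disc.  On the line, the stress-energy tensor is the Hermitian
Wightman field $\Th(x)=z'(x)^2\sum_nL_nz(x)^{-n-2}$.  By positivity of
energy, the vectors
\begin{equation}\label{tube}
\Th(\zeta_1)\cdots\Th(\zeta_n)\Om,\qquad
0<\Im\zeta_1<\dots<\Im\zeta_n,\quad n\ge0,
\end{equation}
are defined and holomorphic in the $\zeta_l$.  They span a dense
subspace of $H_c$.  Their inner products are values of the correlation
functions of $\Th$, which are symmetric rational functions.

We normalize the Hermitian $U(1)$ current $j$ on the line by
$$\lan j(z')\Om,j(z)\Om\ran=-\frac1{(\bar z'-z)^2},\qquad z,z'\in\HH,$$
and denote its Fock space by ${\cal F}$.  Its stress-energy tensor is
$-\frac12{:}j^2{:}$, with central charge 1.  We use two realizations of
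$\Th$.
\begin{itemize}
\item[(a)] On ${\cal F}\otimes H_{c-1}$ we take the sum of the
stress-energy tensors of the two factors.  The second factor exists
because $c-1>1$.
\item[(b)] On ${\cal F}\otimes{\cal F}$, with currents $j_1$ and $j_2$,
we take $-\frac12{:}j_1^2{:}-\frac12{:}j_2^2{:}+\la j_1'$.
\end{itemize}
We denote both fields again by $\Th$ and both vacuum vectors by $\Om$.
Each field is Hermitian, has positive energy, and has the operator
product expansion
\begin{equation}\label{ope}
\Th(w)\Th(w_1)\sim\frac{c/2}{(w-w_1)^4}+\frac{2\Th(w_1)}{(w-w_1)^2}
+\frac{\Th'(w_1)}{w-w_1}.
\end{equation}
In (b), the term $\la j_1'$ contributes $6\la^2$ to the coefficient of
the fourth order pole.  In both cases the correlation functions are
rational and vanish at infinity in each variable, so (\ref{ope})
determines them recursively.  They are therefore the same as on $H_c$,
and sending each vector (\ref{tube}) to the vector with the same name
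defines isometries
$$W:H_c\to{\cal F}\otimes H_{c-1},\qquad
W_\la:H_c\to{\cal F}\otimes{\cal F}.$$

The isometry $W$ is the usual diagonal embedding.  It intertwines all
the $L_n$.  By essential self-adjointness on the finite energy vectors,
it also intertwines the unitaries $e^{iT(f)}$ and the actions of the
M\"obius group.  For $W_\la$ we use only the defining property.

Let $\xi(z)$, $z=(z_1,\dots,z_k)$, be a holomorphic function on an open
subset of $\HH^k$ with values in one of the two Hilbert spaces.  Put
$$G_n(w_1,\dots,w_n;z)=\lan\Th(\bar w_1)\cdots\Th(\bar w_n)\Om,\xi(z)\ran,$$
where $(\bar w_1,\dots,\bar w_n)$ is as in (\ref{tube}).  We say that
$\xi$ {\sl has weights} $(h_1,\dots,h_k)$ if the $G_n$ satisfy the Ward
identities \cite{BPZ}
\begin{align}
G_{n+1}(w,w_1,\dots,w_n)={}&\sum_{m=1}^k\Bigl(\frac{h_m}{(w-z_m)^2}
+\frac{\partial_{z_m}}{w-z_m}\Bigr)G_n\notag\\
&+\sum_{l=1}^n\Bigl(\frac{2}{(w-w_l)^2}
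+\frac{\partial_{w_l}}{w-w_l}\Bigr)G_n\label{ward}\\
&+\sum_{l=1}^n\frac{c/2}{(w-w_l)^4}\,
G_{n-1}(w_1,\dots,\widehat{w_l},\dots,w_n).\notag
\end{align}
We call $G_0(z)=\lan\Om,\xi(z)\ran$ the {\sl seed} of $\xi$.

\begin{lemma}\label{seed}
{\rm (1)} Suppose that $\xi$ in {\rm (a)} and $\xi'$ in {\rm (b)} have
the same weights and the same seed.  Then $W^*\xi=W_\la^*\xi'$.

{\rm (2)} If $\xi(x,y)$ has weights $(1,0)$, then $\partial_y\xi(x,y)$
has weights $(1,1)$.

{\rm (3)} In {\rm (a)}, the function $j(x)j(y)\Om$, $0<\Im x<\Im y$, has
weights $(1,1)$ and seed $-(x-y)^{-2}$.
\end{lemma}

\begin{proof}
The seed and the weights determine all the $G_n$ by (\ref{ward}), and
the vectors (\ref{tube}) are total in $H_c$.  This gives (1).  For (2),
we differentiate (\ref{ward}) and use
$$\partial_y\Bigl(\frac{\partial_yG}{w-y}\Bigr)
=\Bigl(\frac1{(w-y)^2}+\frac{\partial_y}{w-y}\Bigr)\partial_yG.$$
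In (3), the function $G_{n+1}$ is rational in $w$ and vanishes at
infinity.  Its poles are given by (\ref{ope}) and by the fact that $j$
is a primary field of weight 1.  The sum of its polar parts is the
right hand side of (\ref{ward}).
\end{proof}

We next consider exponential vectors in (b).  For $p,p'\in\C^2$, we
write $p\cdot p'$ for the standard bilinear form, and we put
$$|p|^2=\bar p\cdot p,\qquad h(p)=\la p^{(1)}-\tfrac12\,p\cdot p,$$
where $p^{(1)}$ is the first component of $p$.  Take $p_1,p_2,p_3$ in
$\R\oplus i\R$ with sum zero.  All the numbers $p_m\cdot p_n$ and
$\bar p_m\cdot p_n$ are then real.  With ${\bf j}=(j_1,j_2)$, we define
for $0<\Im z_1<\Im z_2<\Im z_3$
\begin{gather*}
u(z)=\sum_m\int_i^{z_m}p_m\cdot{\bf j}(\zeta)\Om\,d\zeta,\qquad
\Phi(z)=\prod_{m<n}\Bigl(\frac{z_n-z_m}i\Bigr)^{-p_m\cdot p_n},\\
E(z)=\Phi(z)\sum_{N\ge0}\frac{u(z)^{\otimes N}}{\sqrt{N!}}.
\end{gather*}
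Here $u(z)$ is a one-particle vector, and we take principal branches.

\begin{lemma}\label{expo}
The function $E$ has weights $(h(p_1),h(p_2),h(p_3))$ and seed $\Phi$.
Each ratio $G_n/\Phi$ is a polynomial in the $(w_l-z_m)^{-1}$ and the
$(w_l-w_{l'})^{-1}$.  Moreover,
\begin{equation}\label{norm}
\|E(z)\|^2=|\Phi(z)|^2\prod_m(2\Im z_m)^{-|p_m|^2}
\prod_{m<n}|z_n-\bar z_m|^{-2\bar p_m\cdot p_n}.
\end{equation}
\end{lemma}

\begin{proof}
Integrating the two-point function and using $\sum p_m=0$, we obtain
$$\|u(z)\|^2=-\sum_{m,n}\bar p_m\cdot p_n\log\frac{z_n-\bar z_m}i,\qquad
\lan{\bf j}(\bar w)\Om,u(z)\ran=\sigma(w):=-\sum_m\frac{p_m}{w-z_m}.$$
Since $\|E\|^2=|\Phi|^2e^{\|u\|^2}$, the first formula gives
(\ref{norm}).

By Wick's theorem, $G_n/\Phi$ is the vacuum correlation function of the
field obtained from $\Th$ by replacing ${\bf j}$ with
${\bf j}+\sigma$, namely
$$\Th(w)-\sigma(w)\cdot{\bf j}(w)-\tfrac12\sigma(w)\cdot\sigma(w)
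+\la\,\partial_w\sigma^{(1)}(w).$$
This proves the claim about $G_n/\Phi$ and shows that $G_{n+1}$ vanishes
as $w\to\infty$.  The polar part of $G_{n+1}$ at $w=w_l$ is given by
(\ref{ope}).  At $w=z_m$, the polar part of the shifted field is
$$\frac{h(p_m)}{(w-z_m)^2}+\frac1{w-z_m}\Bigl(p_m\cdot{\bf j}(z_m)
-\sum_{n\ne m}\frac{p_m\cdot p_n}{z_m-z_n}\Bigr).$$
The second term in the parentheses is $\partial_{z_m}\log\Phi$.  The
contraction of the first term with ${\bf j}(w_l)$ is
$-p_m/(w_l-z_m)^2=\partial_{z_m}\sigma(w_l)$.  Thus the residue acts on
$G_n$ as $\partial_{z_m}$, and we obtain (\ref{ward}).
\end{proof}

Formula (\ref{norm}) shows that the growth of the norm at the boundary
is governed by $|p|^2$, while the weight is $h(p)$.  For $\la=0$, weight
1 forces $|p|^2\ge2$.  The background charge lets us go below this
value.

\begin{lemma}\label{charges}
There are numbers $0<t<a<\la$ with $2\la a<1$, and vectors
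$P,Q,R\in\R\oplus i\R$ with $P+Q+R=0$, such that
\begin{gather*}
h(P)=h(Q)=1,\qquad h(R)=0,\\
Q\cdot R=2\la a,\qquad P\cdot R=-2\la t,\qquad
P\cdot Q=2-2\la a+2\la t,\\
|P|^2=2-2a(\la-a),\qquad 2\,Q\cdot Q+|Q|^2=-2-2t(\la-t).
\end{gather*}
\end{lemma}

\begin{proof}
Take $t>0$ with $2t<\la$ and $4\la t<1$.  For $t\le a\le2t$, set
$$r=\sqrt{2-2\la a+a^2},\qquad q=\sqrt{2+2\la t+t^2},$$
and
$$P=(a,ir),\qquad Q=(-t,-iq),\qquad R=(t-a,i(q-r)).$$
Then $h(P)=h(Q)=1$, and
$$2h(R)=(q-r)^2-(a-t)^2-2\la(a-t).$$
This is positive at $a=t$, since $q>r$.  At $a=2t$ it equals
$-2\la t+O(t^2)$, which is negative for small $t$.  Hence $h(R)=0$ for
some $a\in(t,2t)$.

We have $P\cdot P=-2+2\la a$ and $Q\cdot Q=-2-2\la t$.  Adding the three
weights gives $P\cdot P+Q\cdot Q+R\cdot R=-4$.  Together with
$P+Q+R=0$, this yields $Q\cdot R=P\cdot P+2$, $P\cdot R=Q\cdot Q+2$ and
$P\cdot Q=2-Q\cdot R-P\cdot R$.  The last two formulas follow from
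$|P|^2=a^2+r^2$ and $|Q|^2=t^2+q^2$.
\end{proof}

We fix these data and put $\delta=a(\la-a)$, so that $0<\delta<1/2$.

\begin{proposition}\label{main-est}
There is a constant $C$ such that
$$\|W^*j(i\eta)j(i)\Om\|\le C\eta^{-1+\delta},\qquad 0<\eta\le1/2.$$
\end{proposition}

\begin{proof}
For $0<\Im x<\Im y$ and $\tau>0$, we place the charges $P,R,Q$ at the
points $x$, $y$, $v=y+i\tau$, respectively.  We write $E(x,y,\tau)$ for
the resulting vector.  With $\rho=(y-x)/i$, its seed is
$$\Phi=\rho^{2\la t}\,\tau^{-2\la a}\,(\rho+\tau)^{-2+2\la a-2\la t}.$$
By (\ref{norm}), the norm of $E$ is $O(\tau^{-2\la a})$ as $\tau\to0$.
As $\tau\to\infty$, the three factors in (\ref{norm}) have orders
$\tau^{2Q\cdot Q}$, $\tau^{-|Q|^2}$ and $\tau^{2|Q|^2}$, because
$P+R=-Q$.  So the norm of $E$ is $O(\tau^{-1-t(\la-t)})$.  These bounds
are locally uniform in $(x,y)$.  Therefore
$$\Xi(x,y)=\frac1{B(1-2\la a,1+2\la t)}\int_0^\infty E(x,y,\tau)\,d\tau$$
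converges in norm and is holomorphic.  Here $B$ is Euler's beta
function, and the beta integral shows that the seed of $\Xi$ is
$\rho^{-1}=i/(y-x)$.

We claim that $\Xi$ has weights $(1,0)$.  Let $G=G_n$ be one of the
functions attached to $E$.  We have $\partial_v=-i\partial_\tau$, and
the derivative in $y$ at fixed $v$ is $\partial_y-\partial_v$, where
$\partial_y$ is taken at fixed $\tau$.  Since $h(Q)=1$ and $h(R)=0$, the
terms of (\ref{ward}) belonging to $v$ and $y$ add up to
$$\partial_v\Bigl(\frac{G}{w-v}\Bigr)+\frac{(\partial_y-\partial_v)G}{w-y}
=\partial_v\Bigl(\frac{(v-y)\,G}{(w-v)(w-y)}\Bigr)
+\frac{\partial_yG}{w-y}.$$
The points $w,w_l$ lie in the lower half plane, so $G/\Phi$ is bounded
in $\tau$ by Lemma \ref{expo}.  The expression under $\partial_v$ on the
right thus tends to zero both as $\tau\to0$, since $2\la a<1$, and as
$\tau\to\infty$.  Integrating (\ref{ward}) in $\tau$ proves the claim.

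By Lemma \ref{seed} (2), the function $-i\,\partial_y\Xi$ has weights
$(1,1)$, and its seed is $-(x-y)^{-2}$.  Parts (1) and (3) of the same
lemma now give
\begin{equation}\label{two}
W^*j(x)j(y)\Om=-i\,W_\la^*\,\partial_y\Xi(x,y).
\end{equation}

Finally, let $x=i\eta$ with $\eta\le1/2$, and let $|y-i|\le1/4$.  The
only factor in (\ref{norm}) that is not uniformly controlled in $\eta$
is $(2\eta)^{-|P|^2}$, and $|P|^2=2-2\delta$.  Hence
$\|\Xi(i\eta,y)\|\le C'\eta^{-1+\delta}$.  Cauchy's estimate in $y$ and
(\ref{two}) complete the proof.
\end{proof}

Without $W^*$, the norm in Proposition \ref{main-est} has order
$\eta^{-1}$.  The gain of $\eta^\delta$ makes it integrable at
$\eta=0$.

\section{The failure of 4-regularity}

We now work only in the realization (a), and we put
$$\chi(x,y)=W^*\,{:}j(x)j(y){:}\,\Om\in H_c.$$
This function is holomorphic on all of $\HH^2$.  For $\Im x<\Im y$, it is
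the component of $W^*j(x)j(y)\Om$ orthogonal to $\Om$.

\begin{lemma}\label{global}
There is a constant $C$ such that
$$\|\chi(x,y)\|\le C\,(\Im x\,\Im y)^{\delta-1}\,|x-\bar y|^{-2\delta},
\qquad x,y\in\HH.$$
\end{lemma}

\begin{proof}
A M\"obius transformation $m$ of $\HH$ sends $\chi(x,y)$ to
$m'(x)m'(y)\chi(mx,my)$.  Hence $\Im x\,\Im y\,\|\chi(x,y)\|$ depends
only on the hyperbolic distance $d$ between $x$ and $y$.  The distance
between $i\eta$ and $i$ is $\log(1/\eta)$.  By Proposition
\ref{main-est} for $d\ge\log2$, and by continuity for $d\le\log2$, this
quantity is at most $Ce^{-\delta d}$.  We conclude using
$$e^d\ge\cosh^2(d/2)=\frac{|x-\bar y|^2}{4\,\Im x\,\Im y}.$$
\end{proof}

Fix real numbers $x_1<x_2<x_3<x_4$, and let $F$ be the corresponding
subset of the circle.  Let $f_\eps$ and $g_\eps$ be the convolutions of
the characteristic functions of $[x_1,x_2]$ and $[x_3,x_4]$ with a
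smooth probability density supported in $[-\eps,\eps]$.  For small
$\eps$ their supports are disjoint.  We set
$$\psi_\eps=W^*\,{:}j(f_\eps)j(g_\eps){:}\,\Om.$$

\begin{lemma}\label{limit}
As $\eps\to0$, the vectors $\psi_\eps$ converge in norm to a nonzero
vector $\psi$ orthogonal to $\Om$.
\end{lemma}

\begin{proof}
Let $\Psi(x,y)=\int_i^x\int_i^y\chi(x',y')\,dy'\,dx'$.  For distinct
real numbers $s,s'$, we compute $\Psi(s+i\eta,s'+i\eta)$ along paths that
first run horizontally from $i$ and then vertically downwards.  On these
paths we have $|x'-\bar y'|\ge\min(1,|s-s'|)$.  Since $\delta>0$, Lemma
\ref{global} shows that the limit
$$\Psi(s,s')=\lim_{\eta\to0}\Psi(s+i\eta,s'+i\eta)$$
exists locally uniformly for $s\ne s'$.  In particular, it is continuous
there.  Integrating by parts in both variables, we obtain
\begin{align*}
\psi_\eps&=\lim_{\eta\to0}\iint f_\eps(s)g_\eps(s')\,
\chi(s+i\eta,s'+i\eta)\,ds\,ds'\\
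&=\iint f_\eps'(s)g_\eps'(s')\,\Psi(s,s')\,ds\,ds'.
\end{align*}
Thus $\psi_\eps$ converges to
$$\psi=\Psi(x_1,x_3)-\Psi(x_1,x_4)-\Psi(x_2,x_3)+\Psi(x_2,x_4).$$
Each $\psi_\eps$ is orthogonal to $\Om$, and so is $\psi$.

For $w$ in the lower half plane, Wick's theorem gives
$$\lan\Th(\bar w)\Om,\chi(x,y)\ran=-\frac1{(w-x)^2(w-y)^2}.$$
Integrating over $[x_1,x_2]\times[x_3,x_4]$, we find
$$\lan\Th(\bar w)\Om,\psi\ran
=-\frac{(x_2-x_1)(x_4-x_3)}{(w-x_1)(w-x_2)(w-x_3)(w-x_4)}\ne0.$$
Hence $\psi\ne0$.
\end{proof}

\begin{lemma}\label{symm}
We have $\lan\psi,A\Om\ran=\lan\Om,A\psi\ran$ for all $A\in\M(F)$.
\end{lemma}

\begin{proof}
Consider the unitaries $e^{iT(f)}$, where $f$ is real and has compact
support in one component of $S^1\setminus F$.  Their finite products
span a weakly dense $*$-subalgebra of $\M(F)$.  So we may assume that
$A$ is such a product.  Let $\tilde A$ be the corresponding product on
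${\cal F}\otimes H_{c-1}$, so that $\tilde AW=WA$.

On ${\cal F}$, the unitary $e^{iT(f)}$ transforms the Weyl operator of a
test function by composing the test function with the flow of the vector
field $f$.  If $\eps$ is small enough, then $f_\eps$ and $g_\eps$ are
locally constant near the supports of the finitely many vector fields
occurring in $A$.  They are therefore fixed by the flows, and $\tilde A$
commutes with the self-adjoint operators $j(f_\eps)$ and $j(g_\eps)$.
These two operators also commute with each other, by locality.  It
follows that
$$\lan j(f_\eps)j(g_\eps)\Om,\tilde A\Om\ran
=\lan\Om,\tilde A\,j(f_\eps)j(g_\eps)\Om\ran.$$
Normal ordering subtracts a real scalar from the product, so it
preserves this identity.  Using $\tilde AW=WA$ and
$\tilde A^*W=WA^*$, we obtain
$\lan\psi_\eps,A\Om\ran=\lan\Om,A\psi_\eps\ran$ for all small $\eps$.
Lemma \ref{limit} gives the conclusion.
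\end{proof}

\begin{theorem}\label{four}
Let $c>2$.  The diffeomorphism covariant net $\Vir_c$ is $n$-regular if
and only if $n\le3$.
\end{theorem}

\begin{proof}
By Theorem \ref{three}, it is enough to show that $\M(F)\ne B(H_c)$ for
the four-point set $F$ above.  Otherwise Lemma \ref{symm} would apply to
the rank one operator $A\xi=\lan\Om,\xi\ran\psi$.  This would give
$$\|\psi\|^2=\lan\psi,A\Om\ran=\lan\Om,A\psi\ran=\lan\Om,\psi\ran^2=0,$$
contradicting Lemma \ref{limit}.
\end{proof}

We can restate the result in terms of subfactors.  Let $I$ be an
interval, and let $I_1,I_2$ be the components of $I$ with one point
removed.  Put
$$\N=\Vir_c(I_1)\vee\Vir_c(I_2)\subset\M=\Vir_c(I),$$
and let $\M_1=J\N'J$ be the basic construction, where $J$ is the modular
conjugation of $(\M,\Om)$.

\begin{corollary}
For $c>2$, we have $\N'\cap\M=\C$ and $\N'\cap\M_1\ne\C$.
\end{corollary}

\begin{proof}
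By Haag duality, $\N'\cap\M$ is the commutant of the algebras of $I_1$,
$I_2$ and the complementary interval of $I$.  It is trivial by Theorem
\ref{three}.  By the Bisognano-Wichmann property, $J\N J$ is generated
by the algebras of the reflections of $I_1$ and $I_2$.  Hence
$\N'\cap\M_1=(\N\vee J\N J)'$ equals $\M(F)'$ for a set $F$ of four
points, and Theorem \ref{four} applies.
\end{proof}

\begin{remark}
Lemma \ref{symm} gives
$\lan A\psi,B\Om\ran=\lan A\Om,B\psi\ran$ for $A,B\in\M(F)$.  Hence
$A\Om\mapsto A\psi$ is a well defined symmetric operator, and its closure
is affiliated with $\M(F)'$.  Its classical counterpart is the integral
of $\phi'(x)\phi'(y)/(\phi(x)-\phi(y))^2$ over the two intervals, which
is the logarithm of a cross ratio of the points $\phi(x_k)$.  So the
operator may be viewed as a quantum shear coordinate in the sense of
\cite{CF}.  Three points have no cross ratio, in agreement with Theorem
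\ref{three}.  This interpretation plays no role in the proofs.
\end{remark}

\begin{remark}
We used $c>2$ to have a second tensor factor in (a) and a second current
in (b).  With a single current and $1<c\le2$, both charges of weight 1
satisfy $|p|^2=2$, so the argument of Proposition \ref{main-est} gives no
gain.  The asymptotics in \cite{CGMP,Ku} suggest that a gain exists for
every $c>1$.  We therefore expect Theorem \ref{four} to hold for
$1<c\le2$, but we have not proved it.
\end{remark}

\end{document}
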